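\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\r{{\mathbb R}}
\def\d{{\textnormal d}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Subordinators on convex cones with explicit\\ transition semigroup and L\'evy measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burridge, Kuznetsov, Kwa\'snicki and Kyprianou used Kendall's identity to turn a subordinator with a known density into a second subordinator whose density, L\'evy measure and Laplace exponent are also known. We extend their theorem to every proper convex cone in $\r^d$, allow unbounded variation, and remove the assumption of absolute continuity. The formulas for the semigroup and for the L\'evy measure hold at every level. We give a necessary and sufficient condition for the new semigroup to have densities, and we show that our class of input exponents is the largest one for which the construction works with all large drifts. The examples include multivariate Kendall--Ressel and inverse Gaussian subordinators, and a subordinator with values in the $2\times2$ positive semidefinite matrices.
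\end{abstract}

\section{Introduction}

Multivariate subordinators with tractable laws are needed in several places. They serve as dependent stochastic clocks, they describe the total progeny of multitype and matrix-valued branching processes \cite{CM,CKMT}, and they arise as scaling limits of Hawkes processes \cite{WXZ}. Usually the Laplace exponent is known as the solution of a system of equations, while the transition semigroup and the L\'evy measure are harder to find.

In dimension one, Theorem 1 of \cite{BKKK} obtains both from Kendall's identity, provided that the input process has densities. The idea goes back to \cite{Kendall,LM}. The closest later work is that of Chaumont and Marolleau \cite{CM}, who treat the orthant $\r_+^d$. They construct a first passage field from $d$ independent L\'evy processes and show that its exponent is the inverse of the input exponent. They also prove a determinantal Kendall identity, whose discrete ancestors are in \cite{Good,CL}. That identity is an equality of measures in level and time, so it describes almost every level. They compute the L\'evy measure when each of the $d$ processes has a density that is continuous up to the boundary of its state space.

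We go beyond these results in three ways. First, the orthant is replaced by an arbitrary proper cone. Second, we obtain the semigroup at every level, and the L\'evy measure, with no regularity assumption. The absolutely continuous parts of both are given by pointwise formulas, and the full measures by vague limits. Third, we characterise absolute continuity in every dimension. The proofs rest on an inequality for the potential measure, valid on all of $\r^d$, which is an equality inside the cone.

Section \ref{sec_main} contains the main theorem and its proof. Section \ref{sec_examples} works out three families in closed form, and Section \ref{sec_applications} lists some consequences.

\section{Kendall's identity and main results}\label{sec_main}

For a spectrally negative L\'evy process $\xi$ with upward passage times $\tau_x$, Kendall's identity (see \cite{BB,Kendall}) reads
\[
\p(\tau_x\in\d t)\,\d x=\frac xt\,\p(\xi_t\in\d x)\,\d t,\qquad x,t>0.
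\]
Let $X$ be a subordinator with no drift and no killing, with exponent $\Phi$ and densities $p_X(t,\cdot)$, and let $\phi$ be the inverse of $z-\Phi(z)$. Theorem 1 of \cite{BKKK} states that $\phi(q)-\phi(0)-q$ is the exponent of a subordinator $Y$ of the same kind, with
\begin{equation}\label{old}
p_Y(t,y)=\frac{t}{t+y}\,{\rm e}^{\phi(0)t}p_X(t+y,y),\qquad \Pi_Y(\d y)=\frac{p_X(y,y)}{y}\,\d y .
\end{equation}

From now on $K\subset\r^d$ is a closed convex cone which contains no line and has non-empty interior $K^\circ$. The dual cone is $K^*$, its interior is $\Omega$, and $z\le z'$ means $z'-z\in K^*$. We fix $w\in\Omega$ and put $\ell(t)=\ip wt$, which is comparable to $|t|$ on $K$. We also fix a basis $e_1,\dots,e_d\in K$ and the open box $B=\{\sum a_je_j:0<a_j<1\}\subset K^\circ$. The Lebesgue measure of a set $E$ is $|E|$.

We call $\phi:\Omega\to K^*$ a {\it Bernstein map} if for every $r\in K$ there is a sub-probability measure $\eta_r$ on $K$ such that
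\[
\int_K{\rm e}^{-\ip qt}\eta_r(\d t)={\rm e}^{-\ip r{\phi(q)}},\qquad q\in\Omega .
\]
Then $(\eta_r)$ is a cone-parameter convolution semigroup as in \cite{PS}, with killing allowed. It is weakly continuous at $r=0$ and vaguely continuous on $K$. Along each ray it is the semigroup of a $K$-valued subordinator, so
\begin{equation}\label{LK}
\ip r{\phi(q)}=\kappa_r+\ip q{b_r}+\int_{K\setminus\{0\}}\big(1-{\rm e}^{-\ip qt}\big)\Pi_r(\d t),
\end{equation}
with killing rate $\kappa_r\ge0$, drift $b_r\in K$ and L\'evy measure $\Pi_r$. Bernstein maps are smooth, increasing and concave, and satisfy $\phi(\lambda q)\le\lambda\phi(q)$ for $\lambda\ge1$. They form a convex cone that is closed under pointwise limits.

We call $\psi:\Omega\to\r^d$ a {\it mechanism} if it is a pointwise limit of maps
\[
\psi_n(z)=c_n\big(z-\Phi_n(z)\big),\qquad c_n>0,\quad \Phi_n\text{ a Bernstein map}.
\]
If $\psi$ is a mechanism, so is $\psi(z)+\lambda z$ for $\lambda\ge0$. On the orthant the class contains all the exponents of \cite{CM}, namely
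\[
\psi_j(z)=\sum_i V_{ij}z_i+\tfrac12\sigma_j^2z_j^2+\int_{\r_+^d}\big({\rm e}^{-\ip zy}-1+z_jy_j{\bf 1}_{\{|y|\le1\}}\big)m_j(\d y),
\]
where $V_{ij}\le0$ for $i\ne j$. To see this, remove the jumps smaller than $1/n$, replace $z_j^2/2$ by $n^2({\rm e}^{-z_j/n}-1+z_j/n)$, and take $c_n$ large. In particular, for $d=1$ all spectrally negative L\'evy processes are included.

Let $(\mu^n_t)$ be the semigroup of $\Phi_n$, and let $\nu_t^n$ be the image of $\mu^n_{c_nt}$ under $y\mapsto c_nt-y$. After an exponential tilt, the continuity theorem for moment generating functions shows that $\nu^n_t$ converges vaguely to a sub-probability measure $\nu_t$ with
\[
\int_{\r^d}{\rm e}^{\ip zx}\nu_t(\d x)={\rm e}^{\ip t{\psi(z)}},\qquad t\in K,\ z\in\Omega .
\]
It also shows that $\psi_n\to\psi$ locally uniformly with all derivatives. Up to normalisation, $\nu_t$ is infinitely divisible with L\'evy measure carried by $-K$. Let $A(z)$ be the transpose of the Jacobian matrix $\psi'(z)$. For $z\in\Omega$, $t\in K$ and $u,u'\in K^*$ we have
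\begin{gather}
\psi(\lambda z)\ge\lambda\psi(z)\quad\text{for }\lambda\ge1,\label{super}\\
\theta\mapsto\ip{u'}{A(z+\theta u)t}\ \text{ is increasing and concave on }[0,\infty).\label{concave}
\end{gather}
Both properties hold for $\psi_n$ by \eqref{LK}, and they pass to the limit.

It remains to define the analogues of $\frac xt\p(\xi_t\in\d x)$ and $\frac rt\p(\xi_t\in\d x)$. Write $t\in K^\circ$ as a sum of linearly independent vectors $t_1,\dots,t_d\in K$. For $r\in K$, let $D_t$ and $G^r_t$ be the images under $(x_1,\dots,x_d)\mapsto x_1+\dots+x_d$ of the measure $\nu_{t_1}\otimes\dots\otimes\nu_{t_d}$ weighted, respectively, by
\[
\frac{\det(x_1,\dots,x_d)}{\det(t_1,\dots,t_d)}
\qquad\text{and}\qquad
\sum_{j=1}^d\frac{\ell(t_j)}{\ell(t)}\,\frac{\det(x_1,\dots,x_{j-1},r,x_{j+1},\dots,x_d)}{\det(t_1,\dots,t_d)} .
\]
We have $\int x\,{\rm e}^{\ip zx}\nu_s(\d x)={\rm e}^{\ip s{\psi(z)}}A(z)s$. So multilinearity and Cramer's rule give
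\begin{equation}\label{DG}
\int{\rm e}^{\ip zx}D_t(\d x)=\det A(z)\,{\rm e}^{\ip t{\psi(z)}},\qquad
\int{\rm e}^{\ip zx}G^r_t(\d x)=\frac{\ell(\adj A(z)\,r)}{\ell(t)}\,{\rm e}^{\ip t{\psi(z)}},
\end{equation}
where $\adj$ denotes the adjugate matrix. Hence these signed measures do not depend on the choice of $t_1,\dots,t_d$.

\begin{theorem}\label{thm_main}
Let $\psi$ be a mechanism such that $\psi(z_0)\in\Omega$ for some $z_0\in\Omega$.
\begin{itemize}
\item[(i)] For every $q\in\Omega$ the equation $\psi(z)=q$ has a unique solution $z=\phi(q)\in\Omega$, and $\phi$ is a Bernstein map. Denote its semigroup by $\eta_r$ and its L\'evy measures by $\Pi_r$.
\item[(ii)] For every $r\in K$,
\[
\eta_r(\d t)=\lim_{\eps\to0^+}\frac{D_t(r+\eps B)}{|\eps B|}\,\d t,\qquad
\Pi_r(\d t)=\lim_{\eps\to0^+}\frac{G^r_t(\eps B)}{|\eps B|}\,\d t,
\]
where the limits are vague limits on $K$ and on $K\setminus\{0\}$, respectively.
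\item[(iii)] For every $r\in K$, the limits
\[
p_r(t)=\lim_{\eps\to0^+}\frac{D_t(r+\eps B)}{|\eps B|},\qquad
\pi_r(t)=\lim_{\eps\to0^+}\frac{G^r_t(\eps B)}{|\eps B|}
\]
exist for almost every $t\in K$. They are the densities of the absolutely continuous parts of $\eta_r$ and $\Pi_r$.
\item[(iv)] The measures $\eta_r$, $r\in K^\circ$, are all absolutely continuous if and only if the measures $\nu_t$, $t\in K^\circ$, are all absolutely continuous. In that case, for every $r\in K$,
\[
\eta_r(\d t)=p_r(t)\,\d t\quad\text{and}\quad\Pi_r(\d t)=\pi_r(t)\,\d t\quad\text{on }K^\circ .
\]
\end{itemize}
\end{theorem}

The hypothesis on $z_0$ is clearly necessary for (i). If $D_t$ has a density that is continuous at $r$, then $p_r(t)$ is its value at $r$, and likewise for $G^r_t$ at $0$. On the orthant, part (i) and the identity \eqref{master} below for $D_t$ are due to \cite{CM}. For $d=1$ the equivalence in (iv) is noted in \cite{DR}.

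\begin{proof}
For $q\in\Omega$ define the finite measure $U^q=\int_K{\rm e}^{-\ip qt}\nu_t\,\d t$. In Steps 1 and 2 we prove (i), together with the following statement: for $r\in K$ and $0\le f\in C_c(\r^d)$,
\begin{equation}\label{shift}
\int f(x-r)\,U^q(\d x)\ge{\rm e}^{-\ip r{\phi(q)}}\int f\,\d U^q,\quad\text{with equality if }\supp f\subset K .
\end{equation}

\medskip\noindent{\bf Step 1: the case $\psi(z)=c(z-\Phi(z))$.}
Rescaling $t$, we may assume that $c=1$. Let $(\mu_t)$ be the semigroup of $\Phi$. Let $(Z_n)$ be the possibly killed Markov chain with $Z_0=r$ and transition kernel $\mu_y(\d y')$. This is the discrete-time branching process which motivated \cite{BKKK}, here with values in $K$. All functionals are set to zero after killing. Put $S_n=Z_0+\dots+Z_{n-1}$, and let $\eta_r$ be the law of $\lim S_n$ on the event that the chain is never killed and the series converges. On this event $Z_n\to0$. Otherwise the chain is killed or $\ip q{S_n}\to\infty$. Therefore, for bounded continuous $h$,
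\begin{equation}\label{chain}
\e\big[{\rm e}^{-\ip q{S_n}}h(Z_n)\big]\to h(0)\int{\rm e}^{-\ip qt}\eta_r(\d t).
\end{equation}
For $h(y)={\rm e}^{-\ip zy}$ the left side is $\exp(-\ip r{F^n(z)})$, where $F^n$ is the $n$th iterate of the increasing map $F(z)=q+\Phi(z)$. By \eqref{super} there is $z_1\in\Omega$ with $\psi(z_1)\ge q$, that is, $F(z_1)\le z_1$. Then $F^n(z_1)$ decreases to a fixed point $\phi(q)\ge q$. By \eqref{chain}, every fixed point $z$ satisfies ${\rm e}^{-\ip rz}=\int{\rm e}^{-\ip qt}\eta_r(\d t)$ for all $r\in K$. This proves (i).

Now let $h(r)$ be the left side of \eqref{shift}, which is a bounded continuous function of $r$. In the integral defining $U^q$ keep only $t=r+s$ with $s\in K$, and use $\nu_{r+s}=\nu_r*\nu_s$. This gives
\[
h(r)\ge{\rm e}^{-\ip qr}\int h(y)\,\mu_r(\d y).
\]
If $\supp f\subset K$ then nothing was discarded, because $\nu_t$ is carried by $t-K$ and so can charge $r+K$ only if $t\in r+K$. Iterating and applying \eqref{chain}, we obtain \eqref{shift}.

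\medskip\noindent{\bf Step 2: general mechanisms.}
We have $q_n:=\psi_n(z_0)\to\psi(z_0)\in\Omega$. So for large $n$ Step 1 applies to $\psi_n$ and gives an inverse $\phi_n$ with $\phi_n(q_n)=z_0$. For $q$ in a compact subset of $\Omega$ there is $\lambda\ge1$ such that $q_n/\lambda\le q\le\lambda q_n$ for all large $n$. Hence $z_0/\lambda\le\phi_n(q)\le\lambda z_0$, and these inequalities define a compact subset of $\Omega$. By concavity, a subsequence of $\phi_n$ converges locally uniformly to a Bernstein map $\phi:\Omega\to\Omega$, and $\psi(\phi(q))=q$. If $\psi(z)=q$, then $z=\phi_n(\psi_n(z))\to\phi(q)$, so the solution is unique. The potentials of $\psi_n$ converge vaguely to $U^q$ by dominated convergence, and therefore \eqref{shift} passes to the limit.

\medskip\noindent{\bf Step 3: the potential inequality.}
We claim that
\begin{equation}\label{potential}
U^q(\d x)\le\det\phi'(q)\,{\rm e}^{-\ip{\phi(q)}x}\,\d x\quad\text{on }\r^d,\quad\text{with equality on }K^\circ .
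\end{equation}
Put $z=\phi(q)$ and $A=A(z)$. Differentiating $\psi(\phi(q))=q$ gives $A^{-1}=\phi'(q)^{\top}$, and $A^{-1}K\subset K$ because $\phi$ is increasing. For $\lambda\ge0$ the mechanism $\psi+\lambda\,{\rm id}$ also maps $z$ into $\Omega$, so by the same argument $A+\lambda I$ is invertible. Thus $\det A>0$.

The measures $\tilde\nu_t(\d x)={\rm e}^{\ip zx-\ip qt}\nu_t(\d x)$ form a semigroup of probability measures with means $At$. Let $\tilde U=\int_K\tilde\nu_t\,\d t={\rm e}^{\ip zx}U^q(\d x)$. By \eqref{shift}, $\tilde U(r+E)\ge\tilde U(E)$ for all $r\in K$ and all Borel sets $E$, with equality if $E\subset K^\circ$. Consequently, for bounded $E$, the number $\tilde U(r+E)$ is the same for all $r\in K$ with $r+E\subset K^\circ$. It defines a translation invariant Radon measure, say $\gamma|E|$. So $\tilde U\le\gamma\,\d x$, with equality on $K^\circ$.

To find $\gamma$, take $0\le f\in C_c(K^\circ)$. By the law of large numbers and the inclusion $K\subset AK$,
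\[
\gamma\int f\,\d x=n^{-d}\int f(x/n)\,\tilde U(\d x)=\int_K\int f(x/n)\,\tilde\nu_{nt}(\d x)\,\d t\ \longrightarrow\ \int_Kf(At)\,\d t=\frac{\int f\,\d x}{\det A}.
\]
The convergence is dominated. Indeed, choose $C$ with $\ip zx\le2C$ on $\supp f$. Since $\psi(z/2)\le q/2$ by \eqref{super},
\[
\tilde\nu_{nt}(n\supp f)\le{\rm e}^{nC}\int{\rm e}^{-\ip zx/2}\,\tilde\nu_{nt}(\d x)\le{\rm e}^{n(C-\ip qt/2)},
\]
so this probability is at most $\min(1,{\rm e}^{C-\ip qt/2})$. Thus $\gamma=\det\phi'(q)$, which proves \eqref{potential}.

\medskip\noindent{\bf Step 4: Kendall's identity on $K$, and part (ii).}
We treat the two formulas together. Fix $v\in K$, and let $(H_t,P,\Lambda)$ be either of the triples
\[
\big(D_t,\ \det A(\cdot),\ \delta_0\big),\qquad
\big(\ell(t)G^v_t,\ \ell(\adj A(\cdot)\,v),\ \ell(t)\Pi_v(\d t)+\ell(b_v)\delta_0\big).
\]
By \eqref{DG}, $H_t$ has transform $P(z){\rm e}^{\ip t{\psi(z)}}$. Moreover,
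\begin{equation}\label{PLambda}
P(\phi(q))\det\phi'(q)=\int_K{\rm e}^{-\ip qt}\Lambda(\d t).
\end{equation}
In the second case this holds because the left side equals $\ip v{\phi'(q)w}$, the derivative of \eqref{LK} in the direction $w$. Put $M_x=\Lambda*\eta_x$, which is vaguely continuous in $x\in K$. We shall show that $H_t\ge0$ on $K^\circ$ and that
\begin{equation}\label{master}
H_t(\d x)\,\d t=M_x(\d t)\,\d x,\qquad x\in K^\circ,\ t\in K .
\end{equation}

Differentiating the L\'evy--Khinchine formula for $\nu_t$ shows that each entry of $A(z)$ has the form
\[
a(z)=\beta+\ip{\beta'}z+\int_K\big({\bf 1}_{\{|y|\le1\}}-{\rm e}^{-\ip zy}\big)m(\d y).
\]
Here $m$ is a signed measure with $\int\min(|y|,1){\rm e}^{-\ip zy}|m|(\d y)<\infty$ for $z\in\Omega$. To this entry we attach the operator
\[
L_af(x)=\beta f(x)+\ip{\beta'}{\nabla f(x)}+\int_K\big(f(x){\bf 1}_{\{|y|\le1\}}-f(x-y)\big)m(\d y).
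\]
Consider the smooth functions $f$ that are supported in $x_0+K$ for some $x_0\in K^\circ$, and such that $f$ and all its derivatives are $O({\rm e}^{\ip zx})$ for every $z\in\Omega$. This class contains $C_c^\infty(K^\circ)$ and is preserved by $L_a$. On this class, $\int{\rm e}^{-\ip zx}L_af\,\d x=a(z)\int{\rm e}^{-\ip zx}f\,\d x$. Now $P$ is a polynomial in the entries of $A$. Let $L$ be the same polynomial in the operators $L_a$.

Take $f\in C_c^\infty(K^\circ)$ and write $f(x)=\int{\rm e}^{\ip{z+{\rm i}u}x}g(u)\,\d u$ with a Schwartz function $g$. The operator $L$ multiplies each of these exponentials by $P(z+{\rm i}u)$, which grows at most polynomially in $u$. Hence
\[
H_t(f)=\int g(u)P(z+{\rm i}u)\,{\rm e}^{\ip t{\psi(z+{\rm i}u)}}\,\d u=\nu_t(Lf),
\]
and this is continuous in $t$. Since $Lf$ is supported in $K^\circ$, \eqref{potential} and \eqref{PLambda} give
\begin{align*}
\int_K{\rm e}^{-\ip qt}H_t(f)\,\d t&=\int Lf\,\d U^q=\det\phi'(q)\,P(\phi(q))\int{\rm e}^{-\ip{\phi(q)}x}f(x)\,\d x\\
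&=\int f(x)\int_K{\rm e}^{-\ip qt}M_x(\d t)\,\d x,
\end{align*}
with all integrals absolutely convergent. By uniqueness of Laplace transforms, $H_t(f)\,\d t=\int f(x)M_x(\d t)\,\d x$. This yields both the positivity and \eqref{master}.

Put $\rho_\eps=|\eps B|^{-1}\int_{\eps B}\eta_x\,\d x$. Integrating \eqref{master} over $r+\eps B$, we find that for every $r\in K$
\begin{equation}\label{average}
\frac{H_t(r+\eps B)}{|\eps B|}\,\d t=\frac1{|\eps B|}\int_{\eps B}M_{r+x}(\d t)\,\d x=(\rho_\eps*M_r)(\d t).
\end{equation}
The middle term tends vaguely to $M_r$. For the first triple $M_r=\eta_r$. For the second triple $M_0=\ell(t)\Pi_v(\d t)$ on $K\setminus\{0\}$. This proves (ii).

\medskip\noindent{\bf Step 5: part (iii).}
We must show that the density of $\rho_\eps*M_r$ tends almost everywhere to the density of the absolutely continuous part of $M_r$. The argument follows the usual route to a local ergodic theorem (compare \cite{Terrell}). As $H_t(r+\eps B)$ increases with $\eps$, it is enough to consider rational $\eps$. Restricting $M_r$ to $\{\ell\le R\}$ does not change $\rho_\eps*M_r$ on that set, so we may replace $M_r$ by a finite measure $M\le M_r$. By \eqref{average}, $\rho_\eps*M'$ is absolutely continuous for every $M'\le M$, and we identify it with its density.

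We use the Dunford--Schwartz maximal inequality \cite[Section VIII.7]{DS}. It states that, for a strongly continuous $d$-parameter semigroup of operators that contract both $L^1$ and $L^\infty$, the supremum of the averages over the cubes $(0,\eps)^d$ is of weak type $(1,1)$. Applied to convolution with $\eta_{a_1e_1+\dots+a_de_d}$, it gives
\begin{equation}\label{maximal}
\big|\{\sup\nolimits_\eps\rho_\eps*|f|>\lambda\}\big|\le C\|f\|_1/\lambda .
\end{equation}
The same bound holds for $M'\le M$ in place of $|f|$, with $M'(K)$ in place of $\|f\|_1$. To see this, mollify $M'$ and pass to the limit in $L^1$ for finitely many $\eps$ at a time.

For $f\in C_c(\r^d)$ we have $\rho_\eps*f\to f$ uniformly. Next let $M'\le M$ be carried by a compact null set $N$, and let $\delta>0$. Since $\int(1-{\rm e}^{-\ell(t)})\eta_x(\d t)\le\ip x{\phi(w)}$, we have
\[
\int_{{\rm dist}(t,N)>\delta}(\rho_\eps*M')(t)\,\d t\le M'(K)\,\rho_\eps(\{|t|>\delta\})\le C_\delta\,\eps .
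\]
This is summable along $\eps=2^{-k}$, and $\rho_\eps\le2^d\rho_{2^{-k}}$ for $2^{-k-1}<\eps\le2^{-k}$. Hence $\rho_\eps*M'\to0$ almost everywhere. Finally, $M$ is the sum of a function in $C_c$, a measure $M'$ of the kind just considered, an integrable function of arbitrarily small norm, and a measure $M''\le M$ of arbitrarily small mass. The last two terms are controlled by \eqref{maximal}, and (iii) follows.

\medskip\noindent{\bf Step 6: sufficiency in (iv).}
Suppose that $\nu_s$ is absolutely continuous for all $s\in K^\circ$. Then so is $H_s$, by its definition. Fix $s\in K^\circ$ and $q\in\Omega$, and keep $z$, $\tilde\nu_t$ and $\gamma$ from Step 3. Put $\tilde H_t(\d x)={\rm e}^{\ip zx-\ip qt}H_t(\d x)$, and let $k\in L^1(\r^d)$ be the density of $\tilde H_s$. Comparing transforms gives $\tilde H_t=\tilde H_s*\tilde\nu_{t-s}$ for $t\in s+K$.

Let $S\subset s+K^\circ$ be open and of finite measure. The measure $\int_S\tilde\nu_{t-s}\,\d t$ has mass $|S|$. By the inequality in \eqref{potential} it has a density $u_S\le\gamma$ on all of $\r^d$. So \eqref{master} shows that, for every $R>0$ and almost every $x\in K$,
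\[
{\rm e}^{\ip zx}\int_S{\rm e}^{-\ip qt}M_x(\d t)=(k*u_S)(x)\le R\,|S|+\gamma\int_{\{|k|>R\}}|k| .
\]
Because $S$ is open, the left side is lower semicontinuous in $x\in K$. The bound therefore holds for {\it every} $x\in K$. Cover a null subset of $s+K^\circ$ by open sets with $|S|\to0$, and then let $R\to\infty$. We conclude that $M_x$ is absolutely continuous on $s+K^\circ$. Letting $s\to0$ shows that $\eta_x$ and $\Pi_v$ are absolutely continuous on $K^\circ$ for all $x,v\in K$, and their densities are given by (iii).

By \eqref{master}, $\eta_x(\partial K)=0$ for almost every $x\in K$. Given $r\in K^\circ$, choose such an $x$ with $r-x\in K$. Then $\eta_r=\eta_x*\eta_{r-x}$ does not charge $\partial K$ either, so it is absolutely continuous.

\medskip\noindent{\bf Step 7: necessity in (iv).}
Suppose that $\eta_x$ is absolutely continuous for all $x\in K^\circ$. By \eqref{LK}, each entry of $\phi'(q)$ is the Laplace transform of a signed measure on $K$. So $\det\phi'(q)$ is the transform of a signed measure $\Theta$. By \eqref{potential}, $\nu_t(\d x)\,\d t=(\Theta*\eta_x)(\d t)\,\d x$ for $x\in K^\circ$. Hence, for almost every $t$, the restriction of $\nu_t$ to $K^\circ$ is absolutely continuous.

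Let $q_0=\psi(z_0)$, and now put $\tilde\nu_t(\d x)={\rm e}^{\ip{z_0}x-\ip{q_0}t}\nu_t(\d x)$. The mass $\sigma(t)$ of the singular part of $\tilde\nu_t$ satisfies $\sigma(s+t)\le\sigma(s)\sigma(t)$. Assume that $\sigma(t_0)>0$ for some $t_0\in K^\circ$. Choose $\delta>0$ such that $t_0-t\in K$ whenever $t\in K$ and $\ell(t)\le\delta$. For such $t\neq0$ and $n=\lfloor\delta/\ell(t)\rfloor$ we have $\sigma(t)^n\ge\sigma(t_0)$. It follows that $\tilde\nu_t(K^\circ)\le1-\sigma(t)\le C\ell(t)$ for almost every $t\in K$, and so
\begin{equation}\label{upper}
I(\lambda):=\int_K{\rm e}^{-\lambda\ell(t)}\tilde\nu_t(K^\circ)\,\d t\le C'\lambda^{-d-1},\qquad\lambda>0 .
\end{equation}
On the other hand, put $q=q_0+\lambda w$, $z=\phi(q)$ and $u=z-z_0\in K^*$. By \eqref{potential},
\[
I(\lambda)=\det\phi'(q)\int_K{\rm e}^{-\ip ux}\,\d x=\int_{A(z)^{-1}K}{\rm e}^{-\ip u{A(z)t}}\,\d t .
\]
The cone $K_0=A(z_0)^{-1}K\subset K$ has non-empty interior, and $K_0\subset A(z)^{-1}K$ by \eqref{concave}. For $t\in K_0$ the function $\theta\mapsto\ip u{A(z_0+\theta u)t}$ is non-negative and concave on $[0,1]$, with integral $\ip t{q-q_0}=\lambda\ell(t)$. Its value at $\theta=1$ is therefore at most $2\lambda\ell(t)$. Thus
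\[
I(\lambda)\ge\int_{K_0}{\rm e}^{-2\lambda\ell(t)}\,\d t=C''\lambda^{-d},\qquad C''>0,
\]
which contradicts \eqref{upper} for large $\lambda$.
\end{proof}

We now return to the setting of \cite{BKKK}, in which the input is a subordinator.

\begin{corollary}\label{cor_sub}
Let $\Phi$ be a Bernstein map with no drift and no killing, and let $(\mu_t)$ be its semigroup. Then Theorem \ref{thm_main} applies to $\psi(z)=z-\Phi(z)$. The map $\phi(q)-\phi(0^+)-q$ is a Bernstein map with no drift and no killing. Its L\'evy measures are $\Pi_r$, and its semigroup is
\[
\p(Y_r\in\d y)={\rm e}^{\ip r{\phi(0^+)}}\,\eta_r(r+\d y).
\]
If $\mu_t$ is absolutely continuous for every $t\in K\setminus\{0\}$, then $\eta_r=p_r\,\d t$ and $\Pi_r=\pi_r\,\d t$ on the whole of $K$, for every $r\in K\setminus\{0\}$.
\end{corollary}

\begin{proof}
As $\lambda\to\infty$ we have $\Phi(\lambda z)/\lambda\to0$, so $\psi(\lambda z)\in\Omega$ for large $\lambda$. From $\phi(q)=q+\Phi(\phi(q))$ and $\phi(\lambda q)\le\lambda\phi(q)$ we get $\phi(\lambda q)/\lambda\to q$, that is, $b_r=r$. The first claims now follow from \eqref{LK}. For the last one we only have to exclude mass on $\partial K$. In Step 1 we have $Z_1\in K^\circ$ almost surely, so $\eta_r(\partial K)=0$ for $r\ne0$. The identity $\phi(q)=q+\Phi(\phi(q))$ also gives $\Pi_r=\int\eta_y\,\Pi^\Phi_r(\d y)$, where $\Pi_r^\Phi$ are the L\'evy measures of $\Phi$. Hence $\Pi_r(\partial K)=0$.
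\end{proof}

For $d=1$ we have $D_t(\d x)=\frac xt\nu_t(\d x)$ and $G_t^r=\frac rt\nu_t$. Thus, for {\it every} subordinator $X$ with no drift and no killing, and for every $t>0$,
\begin{align*}
\p(Y_t\in\d y)&=\lim_{\eps\to0^+}\frac{t\,{\rm e}^{\phi(0)t}}{t+y}\,\frac{\p(y-\eps<X_{t+y}<y)}{\eps}\,\d y,\\
\Pi_Y(\d y)&=\lim_{\eps\to0^+}\frac{\p(y-\eps<X_y<y)}{\eps\,y}\,\d y .
\end{align*}
When $X$ has densities this is \eqref{old}, and it also specifies a version of $p_X$ for which \eqref{old} is valid. When $X$ is integer-valued it gives $\Pi_Y(\{n\})=\p(X_n=n)/n$. This covers the Poisson example, which needed a separate proof in \cite{BKKK}.

Our last general result shows that the class of mechanisms cannot be enlarged if part (i) is to hold for all large drifts. The proof uses the Yosida approximation.

\begin{proposition}
Let $\psi:K^*\to\r^d$ be continuous, with $\ip t\psi$ convex for every $t\in K$. Then $\psi$ is a mechanism if and only if, for all large $\lambda$, there is a Bernstein map $\phi_\lambda$ such that $\psi(\phi_\lambda(q))+\lambda\phi_\lambda(q)=q$ on $\Omega$.
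\end{proposition}

\begin{proof}
If $\psi$ is a mechanism, apply Theorem \ref{thm_main} to $\psi(z)+\lambda z$. Conversely, $J_\lambda(z)=\phi_\lambda(\lambda z)$ is a Bernstein map and $\lambda(z-J_\lambda(z))=\psi(J_\lambda(z))$. Fix $t\in K^\circ$. Convexity gives $\lambda\ip t{z-J_\lambda(z)}\ge-C(1+|J_\lambda(z)|)$, so $J_\lambda(z)$ stays bounded as $\lambda\to\infty$. Then $\psi(J_\lambda(z))$ stays bounded, and so $J_\lambda(z)\to z$. By continuity, $\psi(z)=\lim\lambda(z-J_\lambda(z))$.
\end{proof}

\section{Examples}\label{sec_examples}

In each example we find the densities of $D_t$ and $G^r_t$ by inverting \eqref{DG}, and then evaluate them at $r$ and at $0$. In the first two examples $K=\r_+^d$ and $\ell(t)=t_1+\dots+t_d$, where subscripts now denote coordinates.

\subsection{Coupled subordinators}

Take $d$ subordinators with no drift and no killing. Suppose that they have exponents $\Phi_i$ and densities $f_i(s,y)$ which are continuous in $y>0$. Let $C$ be a $d\times d$ matrix with positive entries, and put
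\[
\ip t{\Phi(z)}=\sum_i(Ct)_i\,\Phi_i(z_i),\qquad Q(t,y)=I-\diag\Big(\frac{y_i}{(Ct)_i}\Big)C .
\]

\begin{proposition}\label{prop_product}
For $r\ne0$, the semigroup of Corollary \ref{cor_sub} and its L\'evy measure are
\begin{align*}
\p(Y_r\in\d y)&={\rm e}^{\ip r{\phi(0^+)}}\det Q(r+y,y)\prod_if_i\big((C(r+y))_i,y_i\big)\,\d y,\\
\Pi_r(\d y)&=\frac{\ell(\adj Q(y,y)\,r)}{\ell(y)}\prod_if_i\big((Cy)_i,y_i\big)\,\d y .
\end{align*}
\end{proposition}

\begin{proof}
The density of $\nu_t$ at $x=t-y$ is $\prod_if_i((Ct)_i,y_i)$, and $A(z)=I-\diag(\Phi_i'(z_i))C$. Every minor of $A(z)$ is affine in each $\Phi_i'(z_i)$. Multiplying the transform by $\Phi_i'(z_i)$ corresponds to multiplying the density by $y_i/(Ct)_i$. Now apply \eqref{DG} and Corollary \ref{cor_sub}.
\end{proof}

In this way the gamma, stable, Bessel and geometric stable inputs of \cite{BKKK} can be coupled in any combination. Gamma inputs give a multivariate Kendall--Ressel semigroup. The formula for the L\'evy measure in \cite{CM} does not cover it, since gamma densities with a small shape parameter are unbounded.

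\subsection{Multitype inverse Gaussian subordinator}

Let $V$ be a real matrix with negative off-diagonal entries, and let $\psi_j(z)=(V^\top z)_j+z_j^2/2$. When $V$ is a nonsingular $M$-matrix, $\phi$ is the exponent of the multitype inverse Gaussian subordinator of \cite{WXZ}. Put
\[
Q(t,x)=V+\diag\Big(\frac{(x-Vt)_i}{t_i}\Big),\qquad
g(t,x)=\prod_i\frac1{\sqrt{2\pi t_i}}\exp\Big(-\frac{(x-Vt)_i^2}{2t_i}\Big).
\]

\begin{proposition}
For $r\ne0$ the drift $b_r$ is zero, and
\[
\eta_r(\d t)=\det Q(t,r)\,g(t,r)\,\d t,\qquad
\Pi_r(\d t)=\frac{\ell(\adj Q(t,0)\,r)}{\ell(t)}\,g(t,0)\,\d t .
\]
\end{proposition}

\begin{proof}
We have $\psi(\lambda,\dots,\lambda)\in\Omega$ for large $\lambda$. The density of $\nu_t$ is $g(t,\cdot)$, and $A(z)=V+\diag(z_i)$. Multiplying the transform by $z_i$ corresponds to multiplying the density by $(x-Vt)_i/t_i$. So Theorem \ref{thm_main}(iv) gives the formulas on $K^\circ$.

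Now let $q_k\to\infty$, with the other coordinates of $q$ fixed. The $k$th equation of $\psi(\phi(q))=q$ forces $\phi_k\to\infty$. Since $V_{ki}<0$, the other equations force $\phi_i\to\infty$ for all $i$. Hence $\eta_r(\{t_k=0\})=0$. Also $\phi'(q)^\top=A(\phi(q))^{-1}\to0$, so by \eqref{PLambda} we have $b_r=0$ and $\Pi_r(\{t_k=0\})=0$.
\end{proof}

For almost every $r$, the first formula can also be derived from \cite{CM}. The second lies outside the hypotheses of \cite{CM}, because the individual input processes have no densities when $d\ge2$.

\subsection{A subordinator on the Lorentz cone}

Let $K=K^*=\{t=(t_0,\bar t)\in\r\times\r^2:|\bar t|\le t_0\}$ and $\ell(t)=t_0$. This cone is linearly isomorphic to the cone of $2\times2$ positive semidefinite matrices. For $c>0$ put
\[
\ip t{\Phi(z)}=c\int_{|\omega|=1}(t_0+\bar t\cdot\omega)\ln(1+z_0+\bar z\cdot\omega)\,\d\omega,
\]
where $\d\omega$ is the uniform probability measure on the circle. This is a superposition of gamma subordinators on the boundary rays of $K$, so $\Phi$ is a Bernstein map with no drift and no killing.

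For $\alpha>0$ let $E_\alpha(W)=\sum_{k\ge0}W^k/(k!\,\Gamma(\alpha+k))$, which is a rescaled Bessel function. For $\tau\in\r^2$ and $y\in K^\circ$, put $u=\bar y/y_0$ and
\[
F_\alpha=\frac{{\rm e}^{\tau\cdot u-y_0}}{\pi}\,y_0^{\alpha-2}(1-|u|^2)^{\alpha-1}E_\alpha\big(-\tfrac14|\tau|^2(1-|u|^2)\big),\qquad
f_\alpha=\frac{(\alpha+\tau\cdot\nabla_\tau)F_\alpha}{y_0}.
\]

\begin{proposition}\label{prop_Lorentz}
Let $r\in K\setminus\{0\}$, and write $\alpha=ct_0$ and $\tau=c\bar t$. Then $\eta_r$ has density
\begin{equation}\label{Lorentz}
p_r(t)=f_\alpha-\tfrac14c^2f_{\alpha+2}-2cF_\alpha+\tfrac32c^2F_{\alpha+1}-\tfrac14c^3F_{\alpha+2},\qquad y=t-r\in K^\circ,
\end{equation}
and $\Pi_r$ has density
\[
\pi_r(t)=\frac{c\,\ip rt}{t_0^2}\Big(|u|^2F_\alpha+\tfrac14c^2(1-|u|^2)F_{\alpha+2}\Big),\qquad y=t\in K^\circ .
\]
\end{proposition}

\begin{proof}
Put $a=1+z_0$, $s=(a^2-|\bar z|^2)^{1/2}$, $\zeta=\bar z/(a+s)$ and $b=c/(a+s)$. Then $a+\bar z\cdot\omega=\frac12(a+s)|\omega+\zeta|^2$ and $1-|\zeta|^2=2s/(a+s)$. In particular, $s/(a+\bar z\cdot\omega)$ is the Poisson kernel of the unit disc at $-\zeta$. Integrating over the circle, we obtain
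\[
T_\alpha:={\rm e}^{-\ip t{\Phi(z)}}=\Big(\frac2{a+s}\Big)^{\alpha}{\rm e}^{-\tau\cdot\zeta},\qquad
A(z)=\diag(1,1-b,1-b)-\frac cs\,(1,-\zeta)\otimes(1,-\zeta).
\]
Using $c|\zeta|^2/s=c/s-2b$, we find
\begin{equation}\label{minors}
\det A=1-b^2-\frac cs(1-b)(2-b),\qquad
\ell(\adj A\,r)=(1-b^2)r_0-\frac cs(1-b)(r_0+\zeta\cdot\bar r).
\end{equation}

We claim that $\int_K{\rm e}^{-\ip zy}F_\alpha\,\d y=T_\alpha/s$. Write $\d y=y_0^2\,\d y_0\,\d u$ and integrate first in $u$, term by term, using
\[
\frac1\pi\int_{|u|<1}{\rm e}^{\beta\cdot u}(1-|u|^2)^{\gamma-1}\,\d u=\Gamma(\gamma)E_{\gamma+1}(|\beta|^2/4),\qquad\beta=\tau-y_0\bar z .
\]
Since $E_\gamma'=E_{\gamma+1}$, two applications of Taylor's formula show that the integral equals
\[
\int_0^\infty{\rm e}^{-ay}y^\alpha E_{\alpha+1}\Big(\frac{y^2|\bar z|^2}4-\frac{y\,\tau\cdot\bar z}2\Big)\d y
=\sum_{k\ge0}\frac{(-\tau\cdot\bar z/2)^k}{k!}\int_0^\infty{\rm e}^{-ay}y^{\alpha+k}E_{\alpha+k+1}\Big(\frac{y^2|\bar z|^2}4\Big)\d y .
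\]
The last integral is $s^{-1}(2/(a+s))^{\alpha+k}$, by the classical Laplace transform of the Bessel function $I_{\alpha+k}$. The series converges absolutely, and the claim follows.

Next, $-\partial_aT_\alpha=(\alpha+\tau\cdot\nabla_\tau)T_\alpha/s$, so $f_\alpha$ has transform $T_\alpha$. In particular, $\mu_t$ has a density for every $t\ne0$. Moreover, $bT_\alpha=\frac c2T_{\alpha+1}$ and $\zeta T_\alpha=-\nabla_\tau T_\alpha$. Corollary \ref{cor_sub} and \eqref{minors} now give \eqref{Lorentz} and, with $y=t$,
\[
t_0\,\pi_r(t)=r_0\big(f_\alpha-\tfrac14c^2f_{\alpha+2}\big)-c\,(r_0-\bar r\cdot\nabla_\tau)\big(F_\alpha-\tfrac c2F_{\alpha+1}\big).
\]
At $y=t$ we have $cy_0=\alpha$ and $\tau=\alpha u$. The recurrence $E_\gamma(W)=\gamma E_{\gamma+1}(W)+WE_{\gamma+2}(W)$, with $\gamma=\alpha$ and $\gamma=\alpha+1$, then reduces the coefficient of $r_0$ to $c\,(|u|^2F_\alpha+\frac14c^2(1-|u|^2)F_{\alpha+2})$. It reduces the coefficient of $\bar r$ to $u$ times the same quantity.
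\end{proof}

\section{Applications}\label{sec_applications}

We close with three consequences of the results above.

\medskip\noindent{\bf Example 1:} It was suggested in \cite{BKKK} that Kendall's identity is an integral form of Lagrange inversion. Theorem \ref{thm_main} gives the corresponding form of Good's multivariate inversion formula \cite{Good}. If $\nu_t$ is absolutely continuous for all $t\in K^\circ$, then for every $r\in K^\circ$
\[
{\rm e}^{-\ip r{\psi^{-1}(q)}}=\int_K{\rm e}^{-\ip qt}p_r(t)\,\d t,
\]
where $p_r(t)$ is the inverse transform of $\det\psi'(z)\,{\rm e}^{\ip t{\psi(z)}}$ evaluated at $r$. For gamma inputs, Proposition \ref{prop_product} turns this into
\[
\int_{\r_+^d}\det\Big(\delta_{ij}-\frac{y_iC_{ij}}{(C(r+y))_i}\Big)\prod_i\frac{y_i^{(C(r+y))_i-1}\,{\rm e}^{-(1+q_i)y_i}}{\Gamma\big((C(r+y))_i\big)}\,\d y={\rm e}^{\ip r{q-z}},
\]
where $z$ is the unique positive solution of $z_j=q_j+\sum_iC_{ij}\ln(1+z_i)$.

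\medskip\noindent{\bf Example 2:} Step 4 shows that the signed measures $D_t$ and $G^r_t$ are non-negative on $K^\circ$. Hence the five-term combination of Bessel functions in \eqref{Lorentz} is non-negative whenever $r$ and $t-r$ lie in $K^\circ$. By Proposition \ref{prop_Lorentz}, its integral in $t$ is ${\rm e}^{-\ip r{\phi(0^+)}}$.

\medskip\noindent{\bf Example 3:} A subordinator whose L\'evy measure is infinite and absolutely continuous has densities \cite[Theorem 27.7]{Sato}, and in general the converse is false. For the subordinators $Y$ of Corollary \ref{cor_sub} with $d=1$, the converse is true. Indeed, if $Y$ has densities then so does $X$, by Theorem \ref{thm_main}(iv), and then the same result shows that $\Pi_Y$ is absolutely continuous. It is infinite, since otherwise $Y_t$ would have an atom at zero. Thus $X$ has densities if and only if $\Pi_Y$ is infinite and absolutely continuous, even when the L\'evy measure of $X$ is singular.

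\begin{thebibliography}{99}

\bibitem{BB} K. Borovkov and Z. Burq. Kendall's identity for the first crossing time revisited. {\it Electron. Commun. Probab.} 6 (2001), 91--94.

\bibitem{BKKK} J. Burridge, A. Kuznetsov, M. Kwa\'snicki and A. E. Kyprianou. New families of subordinators with explicit transition probability semigroup. {\it Stochastic Process. Appl.} 124 (2014), 3480--3495.

\bibitem{CL} L. Chaumont and R. Liu. Coding multitype forests: application to the law of the total population of branching forests. {\it Trans. Amer. Math. Soc.} 368 (2016), 2723--2747.

\bibitem{CM} L. Chaumont and M. Marolleau. Fluctuation theory for spectrally positive additive L\'evy fields. {\it Electron. J. Probab.} 25 (2020). arXiv:1912.10474.

\bibitem{CKMT} C. Cuchiero, M. Keller-Ressel, E. Mayerhofer and J. Teichmann. Affine processes on symmetric cones. {\it J. Theoret. Probab.} 29 (2016), 359--422.

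\bibitem{DR} R. A. Doney and V. Rivero. Asymptotic behaviour of first passage time distributions for L\'evy processes. {\it Probab. Theory Related Fields} 157 (2013), 1--45.

\bibitem{DS} N. Dunford and J. T. Schwartz. {\it Linear Operators, Part I}. Interscience, 1958.

\bibitem{Good} I. J. Good. Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes. {\it Proc. Cambridge Philos. Soc.} 56 (1960), 367--380.

\bibitem{Kendall} D. G. Kendall. Some problems in the theory of dams. {\it J. Roy. Statist. Soc. Ser. B} 19 (1957), 207--212.

\bibitem{LM} G. Letac and M. Mora. Natural real exponential families with cubic variance functions. {\it Ann. Statist.} 18 (1990), 1--37.

\bibitem{PS} J. Pedersen and K. Sato. Cone-parameter convolution semigroups and their subordination. {\it Tokyo J. Math.} 26 (2003), 503--525.

\bibitem{Sato} K. Sato. {\it L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

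\bibitem{Terrell} T. R. Terrell. Local ergodic theorems for $n$-parameter semigroups of operators. In {\it Contributions to Ergodic Theory and Probability}, Lecture Notes in Math. 160, Springer, 1970.

\bibitem{WXZ} Y. Wang, W. Xu and L. Zhu. A Hawkes microfoundation for multitype inverse Gaussian subordinators. arXiv:2610.10525 (2026).

\end{thebibliography}
\end{document}
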